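\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\topLas}{\widehat{\fL}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\rajcode}{\mathsf{rajcode}}

\title{Top-degree components of Lascoux polynomials via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lascoux polynomials, Lascoux atoms, snow diagrams}
\subjclass[2020]{Primary 05E05}

\begin{document}

\begin{abstract}
The top Lascoux polynomial $\topLas_\alpha$ is the part of highest degree
in the Lascoux polynomial $\fL_\alpha$.
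Pan and Yu showed that a statistic $\rajcode(\alpha)$ gives its leading
monomial and determines it up to a scalar.
Their argument rests on the $K$-Kohnert rule.
We give a short proof of their theorem that works directly with the defining
recursion and needs no combinatorial formula for $\fL_\alpha$.
The main point is that a step of the recursion never destroys a monomial,
which we deduce from one commutation relation.
\end{abstract}

\maketitle

\section{Introduction}
\label{S: Intro}

The Lascoux polynomials $\fL_\alpha$ of~\cite{Las} deform the key polynomials
in the way that Grothendieck polynomials deform Schubert polynomials.
For the top-degree component of a Grothendieck polynomial,
Pechenik, Speyer and Weigandt~\cite{PSW} found the leading monomial
and decided when two such components are proportional.
Pan and Yu~\cite{PY2} answered both questions for $\topLas_\alpha$,
the top-degree component of $\fL_\alpha$.
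Their answer uses a statistic $\rajcode(\cdot)$, recalled in \S\ref{S: Snow}.
Call a weak composition \emph{snowy} if no positive entry is repeated.

\begin{thm}[{\cite[Theorem~1.2]{PY2}}]
\label{T: main}
The following hold for all weak compositions $\alpha$ and $\gamma$.
\begin{enumerate}
\item[(a)] In the tail lexicographic order, the largest monomial of
$\topLas_\alpha$ is $x^{\rajcode(\alpha)}$.
\item[(b)] The polynomials $\topLas_\alpha$ and $\topLas_\gamma$ are
proportional exactly when $\rajcode(\alpha)=\rajcode(\gamma)$.
\item[(c)] For snowy $\alpha$, the coefficient of $x^{\rajcode(\alpha)}$ in
$\topLas_\alpha$ equals $1$.
Also, $\gamma$ shares its rajcode with one and only one snowy weak composition.
\end{enumerate}
\end{thm}

The difficulty is to rule out cancellation in the top degree.
Pan and Yu do so with the $K$-Kohnert rule, which was conjectured by
Ross and Yong~\cite{RY} and proved in the separate paper~\cite{PY1}.
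They design an algorithm that builds a $K$-Kohnert diagram of weight
$\rajcode(\alpha)$ and verify that its moves are legal.
They then find the degree and the leading term for snowy $\alpha$,
and transfer these to other $\alpha$ through a study of the fibers of $\rajcode$.
Later, Yu~\cite{Yu} related $\topLas_\alpha$ to Schubert polynomials;
that work takes Theorem~\ref{T: main} as its starting point.

We prove Theorem~\ref{T: main} without the $K$-Kohnert rule, the algorithm,
or the reduction to the snowy case.
One induction gives the degree and the leading monomial for all $\alpha$ at once.
A step of the recursion for $\fL_\alpha$ either raises the size of the rajcode
by one or leaves the rajcode unchanged.
In the first case the leading term can be followed directly.
We arrange to meet the second case only when no monomial of higher degree is
possible, so it is enough to know that the old leading monomial survives.
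In fact every monomial survives, and a short operator computation shows this.
The only facts we quote about Lascoux polynomials are the braid relations
that make them well defined.

Several ingredients have earlier sources.
Lemma~\ref{L: snowy}, the swap rule in Lemma~\ref{L: swap}, and
Lemma~\ref{L: leading} have counterparts in~\cite[\S\S4.2--4.4]{PY2}.
The idea of proving (b) by descending to a single monomial is also taken
from there.
The statement of Lemma~\ref{L: survive} is known: it follows from Monical's
expansion of $\fL_\alpha$ into Lascoux atoms~\cite[Theorem~5.1]{Mon}
and the positivity of these atoms, which Buciumas, Scrimshaw and
Weber~\cite{BSW} obtained from a solvable lattice model.
We prove it from scratch.
Our argument commutes a variable past Demazure-type operators, in the manner of
Pittie and Ram~\cite{PR}, and removes one column at a time,
as Magyar~\cite{Mag} does.
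What we contribute is this short proof of Lemma~\ref{L: survive}
and the single induction that it makes possible.

We set up the operators in \S\ref{S: Background} and the statistic
$\rajcode$ in \S\ref{S: Snow}.
Theorem~\ref{T: main} is proved in \S\ref{S: Proof},
and \S\ref{S: Open} poses a question.

\section{Background}
\label{S: Background}

\subsection{Polynomials}
A \emph{weak composition} is a sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ in
$\NN=\{0,1,2,\dots\}$ with finite sum $|\alpha|$.
We write $\alpha\in\NN^n$ if $\alpha_k=0$ for all $k>n$.
An \emph{ascent} of $\alpha$ is an index $i$ with $\alpha_i<\alpha_{i+1}$.
Let $e_i$ be the $i$th unit vector and $[m]=\{1,\dots,m\}$,
so $[0]=\emptyset$.
The transposition $s_i$ exchanges $\alpha_i$ with $\alpha_{i+1}$,
and $x_i$ with $x_{i+1}$.
On Laurent polynomials, put
\[
\partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\hpi_i f=x_ix_{i+1}\,\partial_i f,\qquad
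T_if=\partial_i\bigl(x_i(1+x_{i+1})f\bigr).
\]
These operators commute with multiplication by anything fixed by $s_i$.
The $T_i$ satisfy $T_i^2=T_i$ and the braid relations
$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ and $T_iT_j=T_jT_i$ for $|i-j|>1$;
see~\cite{Las} or~\cite[\S2.2]{BSW}.
The \emph{Lascoux polynomials} are given by
\[
\fL_\alpha=
\begin{cases}
x^\alpha & \text{if $\alpha$ has no ascent,}\\
T_i\,\fL_{s_i\alpha} & \text{if $i$ is an ascent of $\alpha$.}
\end{cases}
\]
The recursion terminates because it lowers
$\ell(\alpha):=|\{(j,k): j<k,\ \alpha_j<\alpha_k\}|$.
We have set the parameter $\beta$ of~\cite{PY2} equal to $1$.
Nothing is lost, since the coefficient of $\beta^d$ there is the homogeneous
component of degree $|\alpha|+d$ here.

Write $\widehat f$ for the homogeneous component of highest degree of a
polynomial $f$.
In the \emph{tail lexicographic order}, $x^\mu<x^\nu$ if $\mu_k<\nu_k$ at the
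last index $k$ where $\mu$ and $\nu$ differ.
Leading terms refer to this order.
The leading term of a product is the product of the leading terms.

\begin{lemma}
\label{L: bound}
The degree of $\fL_\alpha$ in $x_k$ is at most $\max_{j\ge k}\alpha_j$.
\end{lemma}
\begin{proof}
Induct on $\ell(\alpha)$; the case $\ell(\alpha)=0$ is clear.
Let $i$ be an ascent and $m=\max_{j\ge i}\alpha_j=\max_{j>i}\alpha_j$.
By induction, $f=\fL_{s_i\alpha}$ has degree at most $m$ in each of
$x_i$ and $x_{i+1}$.
So does $T_if$, because multiplying by $x_i(1+x_{i+1})$ raises both bounds by
one and dividing by $x_i-x_{i+1}$ lowers both by one.
For any other $k$, the bounds for $\alpha$ and $s_i\alpha$ agree,
and $T_i$ does not raise the degree in $x_k$.
\end{proof}

\subsection{Lascoux atoms}
Let $\theta_i=T_i-1$.
The relations above give $\theta_i^2=-\theta_i$ and the braid relations for
the $\theta_i$.
Hence $\theta_w=\theta_{i_1}\cdots\theta_{i_l}$ does not depend on the reduced
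word $s_{i_1}\cdots s_{i_l}$ of a permutation $w$.
Let $\lambda$ be the weakly decreasing rearrangement of $\alpha$,
and let $w_\alpha$ be the shortest permutation with $w_\alpha\lambda=\alpha$.
The \emph{Lascoux atom} of $\alpha$ is
$A_\alpha=\theta_{w_\alpha}x^\lambda$~\cite{Mon}.

Any other $w$ with $w\lambda=\alpha$ has a reduced word ending in some $s_j$
with $\lambda_j=\lambda_{j+1}$, and $\theta_jx^\lambda=0$ for such $j$.
Thus \emph{every $\theta_wx^\lambda$ is an atom or zero}.
Moreover,
\begin{equation}
\label{E: atoms}
\theta_iA_\alpha=
\begin{cases}
A_{s_i\alpha} & \text{if $\alpha_i>\alpha_{i+1}$,}\\
0 & \text{if $\alpha_i=\alpha_{i+1}$,}\\
-A_\alpha & \text{if $\alpha_i<\alpha_{i+1}$.}
\end{cases}
\end{equation}
In the first two cases $s_iw_\alpha$ is longer than $w_\alpha$,
and it equals $w_{s_i\alpha}$ only in the first.
The third case follows from the first and $\theta_i^2=-\theta_i$.
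Below, a ``sum'' may be empty and may repeat terms, but has no minus signs.
By~\eqref{E: atoms}, the operator $T_i=1+\theta_i$ sends sums of atoms to sums
of atoms.

\section{Snow diagrams}
\label{S: Snow}

We recall the construction of~\cite[\S3]{PY2} in the case we need.
Draw $\alpha_k$ left-justified cells in row $k$, with row $1$ on top.
Going from the bottom row upward, we place at most one \emph{dark cloud} in
each row.
Let $S_k$ be the set of columns with a dark cloud strictly below row $k$.
The dark cloud of row $k$ goes in the largest column of
$[\alpha_k]\setminus S_k$, provided this set is nonempty.
Filling each empty position above a dark cloud with a \emph{snowflake}
produces the \emph{snow diagram}, and $\rajcode(\alpha)$ lists the sizes of
its rows. That is,
\begin{equation}
\label{E: rajcode}
\rajcode(\alpha)_k=\bigl|\,[\alpha_k]\cup S_k\,\bigr|\ \ge\ \alpha_k .
\end{equation}

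\begin{exa}
Here is the snow diagram of $\alpha=(0,3,1,1)$, with $\bullet$ for dark clouds
and $*$ for snowflakes. It shows that $\rajcode(\alpha)=(2,3,1,1)$.
\[
\begin{ytableau}
\none[1] & * & \none & * \\
\none[2] & \cdot & \cdot & \bullet \\
\none[3] & \cdot \\
\none[4] & \bullet
\end{ytableau}
\]
\end{exa}

If $\alpha$ is snowy, each nonempty row receives its dark cloud in its last
cell, so $S_k$ consists of the positive entries $\alpha_j$ with $j>k$.

\begin{lemma}
\label{L: snowy}
Each weak composition $\gamma$ has the same rajcode as exactly one snowy weak
composition.
\end{lemma}
\begin{proof}
Let $\alpha_k$ be the column of the dark cloud in row $k$ of $\gamma$,
or $0$ if there is none.
Then $\alpha$ is snowy and has the same sets $S_k$ as $\gamma$.
Every $c$ with $\alpha_k<c\le\gamma_k$ lies in $S_k$,
so $\rajcode(\alpha)=\rajcode(\gamma)$ by~\eqref{E: rajcode}.

Now let $\alpha\ne\delta$ be snowy, and say $\alpha_k<\delta_k$ at the last
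index $k$ where they differ.
They have the same $S_k$, and $\delta_k\notin[\alpha_k]\cup S_k$.
Hence $\rajcode(\alpha)_k<\rajcode(\delta)_k$.
\end{proof}

\section{Proof of Theorem~\ref{T: main}}
\label{S: Proof}

We need three lemmas about a single step of the recursion.
They are proved in the three subsections below.
The first describes what happens to the rajcode.

\begin{lemma}
\label{L: swap}
Let $r=\rajcode(\alpha)$ and $r'=\rajcode(s_i\alpha)$.
Every ascent of $r$ is an ascent of $\alpha$.
If $i$ is an ascent of $\alpha$, then one of the following holds:
\begin{enumerate}
\item[(I)] $r_i\le r_{i+1}$ and $r'=s_i(r-e_i)$;
\item[(II)] $r_i=r_{i+1}$, $r'=r$, and $\alpha$ is not snowy.
\end{enumerate}
\end{lemma}

The second handles case (I), and the third handles case (II).

\begin{lemma}
\label{L: leading}
Suppose $\widehat f$ has leading term $cx^\rho$ with $\rho_i>\rho_{i+1}$,
and $f$ has degree at most $\rho_i$ in $x_i$.
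Then $\widehat{T_if}=\hpi_i\widehat f$, and its leading term is
$c\,x_ix^{s_i\rho}$.
\end{lemma}

\begin{lemma}
\label{L: survive}
If $i$ is an ascent of $\alpha$, then each monomial of $\fL_{s_i\alpha}$
occurs in $\fL_\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Write $r=\rajcode(\alpha)$.
If $r$ has no ascent, then every monomial of $\fL_\alpha$ divides $x^r$,
by Lemma~\ref{L: bound} and~\eqref{E: rajcode}. Therefore:
\begin{equation}
\label{E: monomial}
\text{if $r$ has no ascent and $x^r$ occurs in $\fL_\alpha$,
then $\topLas_\alpha$ is a scalar multiple of $x^r$.}
\end{equation}

We prove (a) and the first claim of (c) by induction on $\ell(\alpha)$.
If $\alpha$ has no ascent, then $S_k\subseteq[\alpha_k]$ for all $k$,
so $r=\alpha$ and $\fL_\alpha=x^r$.
Otherwise, let $i$ be the last ascent of $r$;
if $r$ has none, let $i$ be any ascent of $\alpha$.
By Lemma~\ref{L: swap}, in both situations $i$ is an ascent of $\alpha$ and
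$r_i\le r_{i+1}\ge r_{i+2}\ge\cdots$.
By induction, $\topLas_{s_i\alpha}$ has leading term $cx^{r'}$,
where $r'=\rajcode(s_i\alpha)$, and $c=1$ if $\alpha$ is snowy.

\emph{Case} (I). Here $r'_i=r_{i+1}>r_i-1=r'_{i+1}$.
By Lemma~\ref{L: bound}, the degree of $\fL_{s_i\alpha}$ in $x_i$ is at most
$\max_{j\ge i}\alpha_j\le\max_{j\ge i}r_j=r'_i$.
So Lemma~\ref{L: leading} gives
\begin{equation}
\label{E: recursion}
\topLas_\alpha=\hpi_i\,\topLas_{s_i\alpha},
\end{equation}
with leading term $c\,x_ix^{s_ir'}=cx^r$.

\emph{Case} (II). Since $r_i=r_{i+1}$, our choice of $i$ means that $r$ has no
ascent.
The monomial $x^r=x^{r'}$ occurs in $\fL_\alpha$ by Lemma~\ref{L: survive},
so~\eqref{E: monomial} proves (a).
As $\alpha$ is not snowy, the induction is complete.

The second claim of (c) is Lemma~\ref{L: snowy}.
For (b), proportional polynomials have the same leading monomial,
so one direction follows from (a).
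Conversely, let $\rajcode(\alpha)=\rajcode(\gamma)=r$ and induct on $|r|$.
If $r$ has no ascent, then $\topLas_\alpha$ and $\topLas_\gamma$ are nonzero
multiples of $x^r$ by (a) and~\eqref{E: monomial}.
If $i$ is the last ascent of $r$, then Case (I) applies to both $\alpha$ and
$\gamma$ with this $i$.
Thus $s_i\alpha$ and $s_i\gamma$ have the common rajcode $s_i(r-e_i)$,
and $\topLas_{s_i\alpha}$ and $\topLas_{s_i\gamma}$ are proportional by
induction.
Now apply $\hpi_i$ and use~\eqref{E: recursion}.
\end{proof}

\begin{exa}
The induction reaches $(0,3,1,1)$ as follows.
\[
\begin{array}{c|c|c|l}
\alpha & \text{step} & \rajcode(\alpha) & \topLas_\alpha\\ \hline
(3,1,1,0) & \text{start} & (3,1,1,0) & x_1^3x_2x_3\\
(3,1,0,1) & i=3,\ \text{(I)} & (3,1,1,1) & x_1^3x_2x_3x_4\\
(3,0,1,1) & i=2,\ \text{(II)} & (3,1,1,1) & 2x_1^3x_2x_3x_4\\
(0,3,1,1) & i=1,\ \text{(I)} & (2,3,1,1) & 2x_1^2x_2^2x_3x_4(x_1+x_2)
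\end{array}
\]
\end{exa}

\subsection{Proof of Lemma~\ref{L: swap}}
The rows below row $i+1$ are the same for $\alpha$ and $s_i\alpha$,
so the set $S_{i+1}$ is the same for both.
Put $m=|S_{i+1}|$ and list the columns outside $S_{i+1}$ as $c_1<c_2<\cdots$.
Let $a$ of them lie in $[\alpha_i]$ and $b$ of them in $[\alpha_{i+1}]$.
Passing to $s_i\alpha$ exchanges $a$ and $b$.

The dark cloud of row $i+1$ is in column $c_b$.
The dark cloud of row $i$ is in column $c_a$ if $a\ne b$,
and in column $c_{a-1}$ if $a=b$.
(A subscript less than $1$ means that the row has no dark cloud.)
The set of columns used by these two rows is symmetric in $a$ and $b$.
Hence $r$ and $r'$ agree outside positions $i$ and $i+1$.
In those positions, \eqref{E: rajcode} gives
\[
(r_i,r_{i+1})=
\begin{cases}
(m+a+1,\ m+b) & \text{if $a<b$,}\\
(m+a,\ m+b) & \text{if $a\ge b$,}
\end{cases}
\]
and the same formula with $a$ and $b$ exchanged gives $(r'_i,r'_{i+1})$.

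If $r_i<r_{i+1}$, then $a<b$ and so $\alpha_i<\alpha_{i+1}$.
Now assume $\alpha_i<\alpha_{i+1}$, so that $a\le b$.
If $a<b$, the formula gives (I).
If $a=b$, it gives $r_i=r_{i+1}$ and $r'=r$.
In that case $\alpha_{i+1}\in S_{i+1}$, which cannot happen for snowy $\alpha$.
This is (II). \qed

\subsection{Proof of Lemma~\ref{L: leading}}
Let $g=\widehat f$. We claim that $s_ig$ has leading term $cx^{s_i\rho}$.
Take a monomial $x^\mu\ne x^\rho$ of $g$, and let $k$ be the last index with
$\mu_k\ne\rho_k$, so $\mu_k<\rho_k$.
If $k\notin\{i,i+1\}$, then $k$ is also the last index where $s_i\mu$ and
$s_i\rho$ differ.
If $k\in\{i,i+1\}$, then $\mu_{i+1}\le\rho_{i+1}$,
and $\mu_i\le\rho_i$ by hypothesis.
Either way $x^{s_i\mu}<x^{s_i\rho}$, which proves the claim.

Since $x^{s_i\rho}>x^\rho$, the leading term of
$(x_{i+1}-x_i)\,\partial_ig=s_ig-g$ is $cx^{s_i\rho}$.
Hence $\hpi_ig$ has leading term $c\,x_ix^{s_i\rho}$, and in particular is
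nonzero.
Finally, $T_if=\partial_i(x_if)+\hpi_if$, where the first operator preserves
degree and the second raises it by one.
So $\widehat{T_if}=\hpi_ig$. \qed

\subsection{Proof of Lemma~\ref{L: survive}}
Put $z_k=1+x_k^{-1}$.
The definition of $T_i$ and the Leibniz rule
$\partial_i(gf)=(\partial_ig)f+(s_ig)\,\partial_if$, with $g=x_i(1+x_{i+1})$,
give
\[
T_if=\hpi_i(z_{i+1}f),\qquad
\theta_if=x_{i+1}(1+x_i)\,\partial_if=z_i\,\hpi_if.
\]
Together they yield the commutation relation
\begin{equation}
\label{E: commute}
\theta_i(z_{i+1}f)=z_i\,T_if.
\end{equation}
We use it to remove the first column from an atom.
Let $\alpha^-$ be the result of lowering each positive entry of $\alpha$ by
one, and write $x_J=\prod_{k\in J}x_k$.

\begin{lemma}
\label{L: column}
For $\alpha\in\NN^n$, the quotient $A_\alpha/x_{[n]}$ is a sum of terms
$A_\gamma/x_J$, where $\gamma\in\NN^n$ is a rearrangement of $\alpha^-$ and
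$J\subseteq\{k\in[n]:\alpha_k=0\}$.
\end{lemma}
\begin{proof}
Induct on the number of zeros among $\alpha_1,\dots,\alpha_n$.
If there are none, then $A_\alpha/x_{[n]}=A_{\alpha^-}$,
because $x_{[n]}$ commutes with $\theta_1,\dots,\theta_{n-1}$.

Otherwise, let $j\le n$ be the position of the last zero,
and delete this entry to get $\delta\in\NN^{n-1}$.
Set $\Theta=\theta_j\cdots\theta_{n-1}$ and $\Pi=T_j\cdots T_{n-1}$,
both being the identity if $j=n$.
By~\eqref{E: atoms} we have $A_\alpha=\Theta A_\delta$, so
\[
A_\alpha/x_{[n]}=\Theta\bigl(x_n^{-1}\cdot A_\delta/x_{[n-1]}\bigr).
\]
By induction, $A_\delta/x_{[n-1]}$ is a sum of terms $A_\gamma/x_J$,
where $\gamma\in\NN^{n-1}$ is a rearrangement of $\alpha^-$ and
$J\subseteq\{k<j:\alpha_k=0\}$.
Each such $x_J$ commutes with $\Theta$, so it remains to expand
$\Theta(x_n^{-1}A_\gamma)$.
Repeated use of~\eqref{E: commute} gives $\Theta(z_nf)=z_j\Pi f$.
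As $x_n^{-1}=z_n-1$, we obtain
\begin{align*}
\Theta(x_n^{-1}A_\gamma)
&=x_j^{-1}\,\Pi A_\gamma+(\Pi-\Theta)A_\gamma\\
&=x_j^{-1}\,\Pi A_\gamma
+\sum_{k=j}^{n-1}T_j\cdots T_{k-1}\,\theta_{k+1}\cdots\theta_{n-1}A_\gamma ,
\end{align*}
where the second line telescopes $\Pi-\Theta$ using $T_k-\theta_k=1$.

Since $\gamma_n=0$, each $\theta_{k+1}\cdots\theta_{n-1}A_\gamma$ is an atom or
zero: by~\eqref{E: atoms}, each operator in turn either moves this zero entry
one place to the left or kills the atom.
The operators $T_j,\dots,T_{n-1}$ preserve sums of atoms.
Thus $\Pi A_\gamma$ and the sum over $k$ are both sums of atoms,
indexed by rearrangements of $\gamma$ in $\NN^n$.
The only new denominator is $x_j$, and $j\notin J$ and $\alpha_j=0$.
\end{proof}

\begin{exa}
For $\alpha=(0,2,1)$ and $n=3$ we have $j=1$ and $\gamma=(1,0,0)$.
Here $\Theta A_\gamma=0$, and the proof gives
$A_{(0,2,1)}=x_1x_2x_3\,(x_1^{-1}+1)\,(A_{(1,0,0)}+A_{(0,1,0)})$.
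\end{exa}

\begin{proof}[Proof of Lemma~\ref{L: survive}]
The atom of the zero composition is $1$, and $|\alpha^-|<|\alpha|$ for every
other $\alpha$.
So by Lemma~\ref{L: column} and induction on $|\alpha|$,
all atoms have nonnegative coefficients.

Write $\fL_{s_i\alpha}=T_{j_1}\cdots T_{j_l}x^\lambda$ with $\lambda$ weakly
decreasing.
The product $\theta_wT_j$ equals $\theta_w+\theta_{ws_j}$ if $ws_j$ is longer
than $w$, and equals $0$ otherwise, since $\theta_jT_j=0$.
Multiplying out from the left, we see that both $T_{j_1}\cdots T_{j_l}$ and
$\theta_iT_{j_1}\cdots T_{j_l}$ are sums of operators $\theta_w$.
Hence $\fL_{s_i\alpha}$ and $\theta_i\fL_{s_i\alpha}$ are sums of atoms,
and have nonnegative coefficients.
No cancellation can therefore occur in
$\fL_\alpha=\fL_{s_i\alpha}+\theta_i\fL_{s_i\alpha}$.
\end{proof}

\section{Open Problems and Future Directions}
\label{S: Open}

In the induction of \S\ref{S: Proof}, the leading coefficient is unchanged in
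Case (I) and weakly increases in Case (II).
The argument does not say by how much it increases.

\begin{prob}
Express the leading coefficient of $\topLas_\alpha$ directly in terms of the
snow diagram of $\alpha$.
\end{prob}

\begin{thebibliography}{BSW20}

\bibitem[BSW20]{BSW}
V.~Buciumas, T.~Scrimshaw and K.~Weber,
\emph{Colored five-vertex models and Lascoux polynomials and atoms},
J. Lond. Math. Soc. \textbf{102} (2020); arXiv:1908.07364.

\bibitem[Las01]{Las}
A.~Lascoux, \emph{Transition on Grothendieck polynomials},
in Physics and Combinatorics 2000, World Scientific, 2001.

\bibitem[Mag98]{Mag}
P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties},
Comment. Math. Helv. \textbf{73} (1998).

\bibitem[Mon16]{Mon}
C.~Monical, \emph{Set-valued skyline fillings}, arXiv:1611.08777.

\bibitem[PR99]{PR}
H.~Pittie and A.~Ram,
\emph{A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle},
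Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999).

\bibitem[PSW24]{PSW}
O.~Pechenik, D.~Speyer and A.~Weigandt,
\emph{Castelnuovo--Mumford regularity of matrix Schubert varieties},
Selecta Math. \textbf{30} (2024).

\bibitem[PY23]{PY1}
J.~Pan and T.~Yu,
\emph{A bijection between $K$-Kohnert diagrams and reverse set-valued tableaux},
Electron. J. Combin. \textbf{30} (2023).

\bibitem[PY24]{PY2}
J.~Pan and T.~Yu,
\emph{Top-degree components of Grothendieck and Lascoux polynomials},
Algebr. Comb. \textbf{7} (2024), 109--135; arXiv:2302.03643.

\bibitem[RY15]{RY}
C.~Ross and A.~Yong,
\emph{Combinatorial rules for three bases of polynomials},
S\'em. Lothar. Combin. \textbf{74} (2015).

\bibitem[Yu25]{Yu}
T.~Yu,
\emph{Connection between Schubert polynomials and top Lascoux polynomials},
Algebr. Comb. \textbf{8} (2025), 955--970; arXiv:2306.04159.

\end{thebibliography}

\end{document}
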